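\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{Splitting Dyson's transference inequality \\ by means of \\ Minkowski's linear forms theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{minkowski}{Minkowski's linear forms theorem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of O.~German's inequalities for intermediate Diophantine exponents, which split the transference inequalities of Dyson and Apfelbeck. The proof covers all real matrices and both the regular and the uniform exponents. Minkowski's second theorem and Mahler's theory of compound bodies are replaced by an induction whose step is one application of Minkowski's linear forms theorem.
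\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $d=m+n\geq3$. We are interested in integer points which nearly satisfy the system
\begin{equation} \label{eq:system}
  \Theta\vec x=\vec y,\qquad\vec x\in\R^m,\quad\vec y\in\R^n.
\end{equation}
Throughout, $|\cdot|$ stands for the sup-norm.

\begin{definition} \label{def:classical}
  Given $\gamma\in\R$, consider the set of those $t>1$ for which some nonzero $(\vec x,\vec y)\in\Z^m\oplus\Z^n$ satisfies
  \begin{equation} \label{eq:classical}
    |\vec x|\leq t,\qquad|\Theta\vec x-\vec y|\leq t^{-\gamma}.
  \end{equation}
  The \emph{regular exponent} $\beta_1$ of $\Theta$ is the supremum of the $\gamma$ for which this set is unbounded. The \emph{uniform exponent} $\alpha_1$ is the supremum of the $\gamma$ for which it contains a half-line.
\end{definition}

Dyson's inequality relates $\beta_1$ to the same exponent of the transposed matrix. In \cite{german_split} (see also \cite{german_AA}) O.~German split it, together with its uniform analogue, into a chain of inequalities between exponents defined by integer multivectors. His proof passes to the parametric geometry of numbers of W.~Schmidt and L.~Summerer \cite{schmidt_summerer}. It converts the shortest multivector into a product of successive minima by Mahler's theory of compound bodies \cite{mahler}, and compares such products by Minkowski's second theorem. The same two tools were used earlier by Y.~Bugeaud and M.~Laurent \cite{bugeaud_laurent} for $m=1$, and later by German \cite{german_multi} for approximation with weights.

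The purpose of this paper is to prove German's theorem with neither tool. The closest earlier argument is the one given for $m=1$ by Laurent \cite[Section 3]{laurent}, who refined a going-up theorem of Schmidt \cite{schmidt}. Laurent takes a \emph{decomposable} multivector, applies Minkowski's first theorem modulo the corresponding subspace, and multiplies the multivector by the point obtained. We borrow this step. By itself it does not suffice, since German's exponents allow arbitrary multivectors, and in \cite{laurent}, \cite{bugeaud_laurent} the reduction to decomposable ones is again made through Mahler's theory. We avoid the reduction by working modulo the annihilator of the multivector, whatever its dimension, and by estimating the height of the annihilator inductively. We also choose a norm whose balls are exactly the bodies defining the exponents, so that no change of lattice and no auxiliary exponents are needed. The idea of comparing all the degrees at one value of the parameter comes from \cite{schmidt_summerer} and \cite{german_split}.

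In Section \ref{sec:exponents} we recall the intermediate exponents and introduce the norm. Section \ref{sec:minima} contains the main argument. Section \ref{sec:ends} identifies the two ends of the chain with the classical exponents; it serves only to recover the inequalities of Dyson and Apfelbeck. German's theorem, in its original form, is Theorem \ref{t:main} of Section \ref{sec:transference}.

\section{German's exponents and the corresponding norm} \label{sec:exponents}

Let $\vec e_1,\ldots,\vec e_d$ be the standard basis of $\R^d$, and let $\pmb\ell_1,\ldots,\pmb\ell_m$ be the columns of the matrix
\[ \begin{pmatrix} E_m \\ \Theta \end{pmatrix}, \]
$E_m$ being the identity matrix. These columns form a basis of the solutions of \eqref{eq:system}. For $\sigma\subseteq\{1,\ldots,m\}$ and $\rho\subseteq\{1,\ldots,d\}$ put
\[ \vec L_\sigma=\bigwedge_{i\in\sigma}\pmb\ell_i,\qquad\vec E_\rho=\bigwedge_{i\in\rho}\vec e_i, \]
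where the indices increase and an empty product equals $1$. The sup-norm of a multivector refers to the basis formed by the $\vec E_\rho$. In particular, $|\vec v_1\wedge\ldots\wedge\vec v_d|=|\det(\vec v_1,\ldots,\vec v_d)|$.

The next Definition is that of \cite{german_split}, where these exponents are said to be of the second type and $\kappa_p$ is denoted by $k_0$.

\begin{definition} \label{def:intermediate}
  Let $1\leq p\leq d-1$ and $\kappa_p=\max(0,m-p)$. Given $\gamma\in\R$, consider the set of those $t>1$ for which some nonzero $\vec Z\in\wedge^p(\Z^d)$ satisfies
  \begin{equation} \label{eq:intermediate}
    |\vec L_\sigma\wedge\vec Z|\leq t^{1-(\#\sigma-\kappa_p)(1+\gamma)}\qquad\text{for all }\sigma\subseteq\{1,\ldots,m\}.
  \end{equation}
  The \emph{$p$-th regular exponent} $\gb_p$ is the supremum of the $\gamma$ for which this set is unbounded. The \emph{$p$-th uniform exponent} $\ga_p$ is the supremum of the $\gamma$ for which it contains a half-line.
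\end{definition}

The exponents may equal $+\infty$, and we agree that $1/\infty=0$.

Let us write \eqref{eq:intermediate} as a single inequality. For a finite set $S$ spanning $\R^d$ and for $\vec Z\in\wedge^p(\R^d)$, $0\leq p\leq d-1$, put
\[ \|\vec Z\|_S=\max_{\vec u_1,\ldots,\vec u_{d-p}\in S}|\vec u_1\wedge\ldots\wedge\vec u_{d-p}\wedge\vec Z|. \]
Since $S$ contains a basis, this is a norm on $\wedge^p(\R^d)$. Therefore the minimum
\[ h_p(S)=\min\big\{\|\vec Z\|_S\ \big|\ \vec Z\in\wedge^p(\Z^d),\ \vec Z\neq0\big\} \]
exists and is positive (as usual, $\wedge^0(\Z^d)=\Z$). The sets we need are
\[ S_Q=\{Q\pmb\ell_1,\ldots,Q\pmb\ell_m,\vec e_1,\ldots,\vec e_d\},\qquad Q>1. \]

\begin{proposition} \label{prop:norm}
  For $1\leq p\leq d-1$ and $\vec Z\in\wedge^p(\R^d)$ we have
  \begin{equation} \label{eq:norm}
    \|\vec Z\|_{S_Q}=\max_{\sigma\subseteq\{1,\ldots,m\}}Q^{\#\sigma}|\vec L_\sigma\wedge\vec Z|.
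  \end{equation}
  The exponent $\gb_p$ (resp. $\ga_p$) exceeds $-1$, and it is the supremum of the $\gamma>-1$ such that
  \begin{equation} \label{eq:admissible}
    h_p(S_Q)\leq Q^{\kappa_p+1/(1+\gamma)}
  \end{equation}
  for an unbounded set of $Q$ (resp. for all large $Q$).
\end{proposition}

\begin{proof}
  The wedge products of $d-p$ elements of $S_Q$ are, apart from zero, the multivectors $\pm Q^{\#\sigma}\vec E_\rho\wedge\vec L_\sigma$ with $\#\rho+\#\sigma=d-p$. When $\sigma$ is fixed and $\rho$ varies, $|\vec E_\rho\wedge\vec L_\sigma\wedge\vec Z|$ runs through the absolute values of the coordinates of $\vec L_\sigma\wedge\vec Z$. As $\vec L_\sigma\wedge\vec Z=0$ for $\#\sigma>d-p$, we get \eqref{eq:norm}.

  For $\gamma>-1$ the substitution $Q=t^{1+\gamma}$ is an increasing bijection of $(1,\infty)$ onto itself. The right-hand side of \eqref{eq:intermediate} equals $tQ^{\kappa_p-\#\sigma}$, so \eqref{eq:intermediate} says that $\|\vec Z\|_{S_Q}\leq tQ^{\kappa_p}$. It has a nonzero integer solution exactly when \eqref{eq:admissible} holds. Finally, \eqref{eq:norm} with any fixed nonzero integer $\vec Z$ gives $h_p(S_Q)=O(Q^m)$. Hence \eqref{eq:admissible} holds for all large $Q$ whenever $0<1+\gamma<1/m$, and the values $\gamma\leq-1$ do not affect the suprema.
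\end{proof}

\section{Minima in consecutive exterior powers} \label{sec:minima}

The only result we take from the geometry of numbers is the following one (see \cite[Appendix B]{cassels}; the linear forms are the coordinates in the basis $\vec v_1,\ldots,\vec v_d$).

\begin{minkowski}
  Let $\vec v_1,\ldots,\vec v_d\in\R^d$ and $r_1,\ldots,r_d>0$ satisfy $r_1\cdots r_d\,|\det(\vec v_1,\ldots,\vec v_d)|\geq1$. Then $\Z^d$ contains a nonzero point $a_1\vec v_1+\ldots+a_d\vec v_d$ with real coefficients such that $|a_1|\leq r_1$ and $|a_i|<r_i$ for $i\geq2$.
\end{minkowski}

\begin{proposition} \label{prop:going_up}
  For every finite set $S$ spanning $\R^d$ and every $p=0,\ldots,d-2$ we have
  \begin{equation} \label{eq:going_up}
    h_{p+1}(S)^{d-p}\leq d^d\,h_p(S)^{d-p-1}.
  \end{equation}
\end{proposition}

\begin{proof}
  Define positive numbers $\nu_0,\ldots,\nu_{d-1}$ by $h_p(S)=d^p\nu_p^{d-p}$. Then \eqref{eq:going_up} means that $\nu_{p+1}\leq\nu_p$. We use induction on $p$, so we may assume that $\nu_0\geq\ldots\geq\nu_p$ (for $p=0$ nothing is assumed).

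  Take $\vec Z\in\wedge^p(\Z^d)$ with $\|\vec Z\|_S=h_p(S)$, and consider its annihilator
  \[ \cK=\{\vec z\in\R^d\mid\vec z\wedge\vec Z=0\},\qquad k=\dim\cK. \]
  It is given by linear equations with integer coefficients, so the lattice $\cK\cap\Z^d$ has a basis $\vec w_1,\ldots,\vec w_k$. Complete these vectors to a basis of $\R^d$ and expand $\vec Z$ in the corresponding monomials. Since $\vec w_j\wedge\vec Z=0$, each monomial which occurs contains every $\vec w_j$. Hence $k\leq p$.

  The multivector $\vec W=\vec w_1\wedge\ldots\wedge\vec w_k$ (equal to $1$ if $k=0$) is a nonzero element of $\wedge^k(\Z^d)$. So, for suitable $\vec u_1,\ldots,\vec u_{d-k}\in S$,
  \[ |\det(\vec u_1,\ldots,\vec u_{d-k},\vec w_1,\ldots,\vec w_k)|=\|\vec W\|_S\geq h_k(S)\geq\nu_k^{d-k}\geq\nu_p^{d-k}. \]
  By Minkowski's theorem there is a nonzero integer point
  \[ \vec z=\sum_{i=1}^{d-k}a_i\vec u_i+\sum_{j=1}^kb_j\vec w_j,\qquad|a_i|\leq\nu_p^{-1},\quad|b_j|<1. \]
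  If $\vec z$ belonged to $\cK$, the $a_i$ would vanish and the $b_j$ would be integers, forcing $\vec z=0$. Thus $\vec z\wedge\vec Z=\sum_ia_i\,\vec u_i\wedge\vec Z$ is a nonzero element of $\wedge^{p+1}(\Z^d)$. Since $\vec u_i\in S$, the definition of the norm gives $\|\vec u_i\wedge\vec Z\|_S\leq\|\vec Z\|_S$. Therefore
  \[ h_{p+1}(S)\leq\|\vec z\wedge\vec Z\|_S\leq d\,\nu_p^{-1}\|\vec Z\|_S=d^{p+1}\nu_p^{d-p-1}, \]
  that is, $\nu_{p+1}\leq\nu_p$.
\end{proof}

To pass to the exponents, let us note that
\begin{equation} \label{eq:c}
  c_p:=(d-p-1)\kappa_p-(d-p)\kappa_{p+1}=
  \begin{cases}
    0, & \text{if }p\geq m, \\
    n, & \text{if }p\leq m-1.
  \end{cases}
\end{equation}

\begin{corollary} \label{cor:step}
  Let $(\omega_p)$ be either of the sequences $(\gb_p)$, $(\ga_p)$. Then for $p=1,\ldots,d-2$
  \begin{equation} \label{eq:step}
    \frac{d-p}{1+\omega_{p+1}}\leq\frac{d-p-1}{1+\omega_p}+c_p.
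  \end{equation}
\end{corollary}

\begin{proof}
  Let $\gamma>-1$ be such that \eqref{eq:admissible} holds for an unbounded set of $Q$ (resp. for all large $Q$), and let $\varepsilon>0$. As $c_p\geq0$, we can define $\delta>-1$ by
  \[ \frac{d-p}{1+\delta}=\frac{d-p-1}{1+\gamma}+c_p+\varepsilon. \]
  If $Q$ satisfies \eqref{eq:admissible} and $Q^\varepsilon\geq d^d$, then by Proposition \ref{prop:going_up}
  \[ h_{p+1}(S_Q)^{d-p}\leq Q^{\varepsilon+(d-p-1)(\kappa_p+1/(1+\gamma))}=Q^{(d-p)(\kappa_{p+1}+1/(1+\delta))}. \]
  Hence $\omega_{p+1}\geq\delta$ by Proposition \ref{prop:norm}. The same Proposition allows us to let $\gamma\to\omega_p$. Letting also $\varepsilon\to0$, we get \eqref{eq:step}.
\end{proof}

\section{Classical exponents and the transposed system} \label{sec:ends}

Let $\beta_1^\ast$, $\alpha_1^\ast$ be the exponents which Definition \ref{def:classical} assigns to the transposed matrix $\tr\Theta$. The following identities are contained in \cite{german_split}. We check them directly.

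\begin{proposition} \label{prop:ends}
  We have $\gb_1=\beta_1$, $\ga_1=\alpha_1$, $\gb_{d-1}=\beta_1^\ast$, $\ga_{d-1}=\alpha_1^\ast$.
\end{proposition}

\begin{proof}
  The classical exponents are nonnegative (take $\vec x=0$, $|\vec y|=1$ in \eqref{eq:classical}), so again only $\gamma>-1$ matter. With $Q=t^{1+\gamma}$ the systems \eqref{eq:classical} and \eqref{eq:intermediate} become
  \[ \max(|\vec x|,Q|\Theta\vec x-\vec y|)\leq Q^{1/(1+\gamma)}\qquad\text{and}\qquad Q^{-\kappa_p}\|\vec Z\|_{S_Q}\leq Q^{1/(1+\gamma)}. \]
  For large $Q$ a constant factor is absorbed by an arbitrarily small decrease of $\gamma$. So it suffices to compare the left-hand sides up to factors depending only on $\Theta$.

  Let $p=1$ and $\vec Z=(\vec x,\vec y)$, so that $\kappa_p=m-1$. The seminorms $|\pmb\ell_1\wedge\ldots\wedge\pmb\ell_m\wedge\vec Z|$ and $|\Theta\vec x-\vec y|$ have the same kernel, hence are equivalent. The seminorm $\max_{\#\sigma=m-1}|\vec L_\sigma\wedge\vec Z|$ is a norm, since the subspaces spanned by $m-1$ of the $\pmb\ell_i$ have only the origin in common. The remaining terms of \eqref{eq:norm} are $O(Q^{m-1}|\vec Z|)$. Thus
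  \[ Q^{1-m}\|\vec Z\|_{S_Q}\asymp\max(|\vec Z|,Q|\Theta\vec x-\vec y|)\asymp\max(|\vec x|,Q|\Theta\vec x-\vec y|). \]

  Let $p=d-1$, so that $\kappa_p=0$. Write the coefficient vector of the linear form $\vec u\mapsto\vec u\wedge\vec Z$ as $(-\vec x,\vec y)$. This identifies $\wedge^{d-1}(\Z^d)$ with $\Z^m\oplus\Z^n$, and
  \[ \|\vec Z\|_{S_Q}=\max(|\vec x|,|\vec y|,Q|\tr\Theta\vec y-\vec x|)\asymp\max(|\vec y|,Q|\tr\Theta\vec y-\vec x|). \qedhere \]
\end{proof}

\section{Transference inequalities} \label{sec:transference}

The inequality
\begin{equation} \label{eq:dyson}
  \beta_1^\ast\geq\frac{n\beta_1+n-1}{(m-1)\beta_1+m}
\end{equation}
is due to A.~Khintchine \cite{khintchine} when $m=1$ or $n=1$, and to F.~Dyson \cite{dyson} in general. A.~Apfelbeck \cite{apfelbeck} obtained the same inequality for $\alpha_1$, $\alpha_1^\ast$. Khintchine's case was split by Laurent \cite{laurent} and by Bugeaud and Laurent \cite{bugeaud_laurent}. The general splitting, which comprises Theorems 1 and 2 of \cite{german_split}, is now a restatement of Corollary \ref{cor:step}.

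\begin{theorem}[German] \label{t:main}
  Let $\Theta$ be any real $n\times m$ matrix, and let $1\leq p\leq d-2$.

  For $p\geq m$ we have
  \begin{align*}
    (d-p-1)(1+\gb_{p+1}) & \geq(d-p)(1+\gb_p), \\
    (d-p-1)(1+\ga_{p+1}) & \geq(d-p)(1+\ga_p).
  \end{align*}

  For $p\leq m-1$ we have
  \begin{align*}
    (d-p-1)(1+\gb_p)^{-1} & \geq(d-p)(1+\gb_{p+1})^{-1}-n, \\
    (d-p-1)(1+\ga_p)^{-1} & \geq(d-p)(1+\ga_{p+1})^{-1}-n.
  \end{align*}
\end{theorem}

\begin{proof}
  Substitute \eqref{eq:c} into \eqref{eq:step}, and for $p\geq m$ take reciprocals.
\end{proof}

To see that these inequalities do split \eqref{eq:dyson}, let us use the definition of $c_p$ to write \eqref{eq:step} as
\[ \frac{\kappa_{p+1}+(1+\omega_{p+1})^{-1}}{d-p-1}\leq\frac{\kappa_p+(1+\omega_p)^{-1}}{d-p}\,,\qquad p=1,\ldots,d-2. \]
For $\omega_p=\gb_p$ the two ends of this chain give, by Proposition \ref{prop:ends},
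\[ \frac1{1+\beta_1^\ast}\leq\frac{m-1+(1+\beta_1)^{-1}}{d-1}\,, \]
which is \eqref{eq:dyson}. For $\omega_p=\ga_p$ they give Apfelbeck's inequality.

\end{document}
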